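# Matching the Most Frustrated Cycle in MAP Inference

Claude

*Autonomous unpublished manuscript*

## Abstract

Cluster pursuit tightens the dual of the MAP linear program by adding cycles, and scores a cycle by the decrease in the bound that it guarantees. Sontag, Choe and Li found the best cycle in nearly linear time when the variables are binary and the dual is optimal. They showed that the problem is NP-hard if either assumption is dropped.

We remove both assumptions by matching the best cycle instead of finding it. For any number of states and any dual point, our randomized algorithm returns triplet clusters and messages that lower the bound by at least the score of the best cycle. With $n$ variables, $m$ edges and $k$ states, it solves $O(k^2\log n)$ pairwise relaxations and otherwise takes $\tilde O(k^5nm)$ time. No relaxation needs to be solved if a factor $1-\varepsilon$ may be lost. For binary variables, the full score is obtained in almost linear time. We also show that returning a single cycle is NP-hard within any factor, and that for non-binary variables, obtaining any decrease at all with triplets is as hard as detecting short directed cycles.

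## 1 Introduction

A standard way to find the most probable (MAP) assignment of a graphical model is to minimize an upper bound on its value by dual decomposition. Frustrated cycles make this bound loose. Cluster pursuit [21] repairs it by adding a cycle $C$ with a large score $d(C)$, the decrease obtained by one block coordinate step on the new cluster. The natural benchmark for a tightening step is therefore
$$d^*=\max_C d(C),$$
where the maximum is over cycles of every length.

Sontag, Choe and Li [19] gave a nearly linear time search for a surrogate score based on cycle inequalities. Their Theorem 4.1 shows that the search attains $d^*$ for binary variables at a dual optimum. Both conditions are restrictive. Many models have more than two states, and tightening usually begins well before the dual has converged. Their Theorems 4.2 and 4.3 show that computing $d^*$ is NP-hard when either condition fails.

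Cluster pursuit, however, needs only the decrease, and not the cycle itself. Solving the relaxation with all $\binom n3$ triplets gives a decrease of at least $d^*$, but this is the very computation that cluster pursuit is meant to avoid. The question is how cheaply $d^*$ can be matched.

In this paper we match it for all $k$ and all dual points, using logarithmically many *fans*, which are sets of triplets sharing one variable. Three observations make this fast.

1. A cycle of length $\ell$ has a dual certificate whose $\ell_1$ norm is proportional to $\ell$. A first-order method competes with it in about $\ell$ passes over the model.
2. Such a cycle is hit by about $n/\ell$ random variables, so the length cancels from the running time.
3. Either approximate certificates can be packed together until their total exceeds $d^*$, or the attempt produces a distribution on edges that puts substantial mass on the best cycle. This removes the approximation error.

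## 2 Background

Let $G=(V,E)$ be the Markov network of the model, with $n$ variables, $m$ edges and no isolated variable. Each variable has at most $k$ states. Cycles of $G$ are simple. Running times count arithmetic operations.

### 2.1 Dual Decomposition

We use the dual of [19]. Every variable, every edge and every larger cluster $\alpha$ has a potential, possibly zero. Messages $\delta$ define the *beliefs*
$$b_i=\theta_i+\sum_{j}\delta_{ij\to i},\qquad b_{ij}=\theta_{ij}-\delta_{ij\to i}-\delta_{ij\to j}+\sum_{\alpha\ni i,j}\delta_{\alpha\to ij},\qquad b_\alpha=\theta_\alpha-\sum_{i,j\in\alpha}\delta_{\alpha\to ij}.$$
The dual objective $L(\delta)$ is the sum of the maxima of all beliefs. In the primal, every variable, edge and cluster carries a distribution $\mu$, and these must have consistent marginals. The *pairwise LP* is the case with only variables and edges.

### 2.2 Cluster Pursuit

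A *cell* is a triple $\sigma=(ij,x,y)$ consisting of an edge and a state for each endpoint. Its *slack* is
$$c_\sigma=c_{ij}(x,y)=\max b_{ij}-b_{ij}(x,y)\ge0 .$$
In these terms the score of [21] is
$$d(C)=\min_{\mathbf x}\sum_{ij\in C}c_{ij}(x_i,x_j).$$

A *tightening of gain $\Delta$* consists of a set of triplets, added with zero potentials along with any missing edges, and explicit messages $\delta'$ such that $L(\delta')\le L(\delta)-\Delta$. Gain zero is always available. In analyzing algorithms we therefore assume $d^*>0$, and fix a cycle $C^*$ with $d(C^*)=d^*$.

### 2.3 Cycle Inequalities

For binary variables put
$$s_{ij}=\max_{x=y}b_{ij}(x,y)-\max_{x\ne y}b_{ij}(x,y).$$
A positive edge asks for equal states and a negative edge for unequal states. A pair that contradicts the sign has slack at least $|s_{ij}|$. A set of edges is *odd* if it has an odd number of negative edges. Define $\beta(C)=\min_{e\in C}|s_e|$ for an odd cycle, and $\beta(C)=0$ otherwise. Every assignment contradicts some edge of an odd cycle, so $\beta(C)\le d(C)$.

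The surrogate maximized in [19] is $\beta$. For $k>2$ it is computed in a *projection graph* [20], whose nodes are two-way partitions of the states of the variables. There, equality of states is replaced by equality of sides.

**Example 1.** Take a cycle of odd length $n$ with states $\{0,1,2\}$. On every edge let the slack be $0$ on $(0,1)$ and $(1,0)$, be $1$ on $(2,2)$, and be $n$ elsewhere. Then $d(C)=n$. The assignment $(2,\dots,2)$ shows that $\beta\le1$ in every projection graph. If the model also contains a frustrated binary triangle with $\beta=2$, the surrogate prefers the triangle and loses a factor $n/2$.

### 2.4 Two Tools

**Box-simplex games.** Jambulapati and Tian [11, Theorem 1], improving on Sherman [18], deterministically solve
$$\min_{x\in[-1,1]^s}\ \max_{y\in\Delta^t}\ x^\top My-b^\top y+c^\top x$$
to duality gap $\eta$ in time $O(\mathrm{nnz}(M)\,\|M\|_{1\to1}\,\eta^{-1}\log t)$. Here $\Delta^t$ is the simplex and $\|M\|_{1\to1}$ is the largest $\ell_1$ norm of a column. Substituting $z=\Lambda(y^+-y^-)$ and $-u_+=\min_{|x|\le1}-\frac{1+x}{2}u$ gives the form that we use.

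> **(BS)** Let $B$ have $t$ nonzero columns, each of $\ell_1$ norm at most $\rho$. A function $f^\top z-\sum_j((Bz)_j-h_j)_+$ can be maximized over $\|z\|_1\le\Lambda$, to additive error $\eta\le\rho\Lambda$, in time $O(\mathrm{nnz}(B)\,\rho\Lambda\,\eta^{-1}\log 2t)$.

**Roof duality** [4, 10, 13].

> **(RD)** For binary variables, the pairwise LP has an optimal solution with all coordinates in $\{0,\frac12,1\}$. Such a solution and an optimal dual solution can be obtained in linear time from one maximum flow, in a network with $O(n+m)$ arcs.

## 3 Fans in the Dual

Let $c'\ge0$ be any costs on the cells, with $c'_{vi}=0$ when $vi\notin E$. Fix a *root* $v$ and a state $a$ of $v$. A *$(v,a)$-certificate for $c'$* is a vector $z=(\phi,r)$ satisfying
$$\phi_{e,i}(x)+\phi_{e,j}(y)\le c'_{ij}(x,y)\qquad\text{for all edges } e=ij\text{ of }G-v\text{ and all }x,y,\tag{1}$$
$$r_i-\sum_{e\ni i}\phi_{e,i}(x)\le c'_{vi}(a,x)\qquad\text{for all } i\ne v\text{ and all }x.\tag{2}$$
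The sum in Eq. 2 is over edges of $G-v$. The *value* of $z$ is $\mathrm{val}(z)=\sum_i r_i$. Maximizing it is the dual of minimizing $\langle c',\mu\rangle$ over the pairwise LP with $x_v$ clamped to $a$.

A *fan* at $v$ consists of one certificate $z^a$ for each state $a$. Its value is $\min_a\mathrm{val}(z^a)$. Its triplets are the sets $\{v,i,j\}$ for which $e=ij$ has some nonzero $\phi^a_e$, so there are at most $m$ of them. An optimal fan at a given root is found by solving at most $k$ pairwise LPs. Unless other costs are named, fans are for the slacks $c$.

**Lemma 3.1.** *Suppose we have fans of values $\Delta_1,\dots,\Delta_T$ for nonnegative costs $c^1,\dots,c^T$ with $\sum_t c^t\le c$. Then their triplets give a tightening of gain $\sum_t\Delta_t$.*

*Proof.* Consider one fan, for costs $c'$. If $i$ is neither adjacent to $v$ nor in a triplet, Eq. 2 gives $r_i^a\le0$, and we raise it to $0$. For each triplet $\alpha=\{v,i,j\}$, with $e=ij$:

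- add $c'_{ij}$ to $\delta_{\alpha\to ij}$;
- subtract $\phi^a_{e,i}(x)$ from $\delta_{\alpha\to vi}(a,x)$, and likewise for $j$.

Finally, subtract $r_i^a$ from $\delta_{vi\to v}(a)$ for each edge $vi$, old or new.

By Eq. 1, no triplet belief increases. Each edge belief increases pointwise by at most $c'$; for edges at $v$ this is Eq. 2. The belief of $v$ falls by at least the value of the fan in every state.

Now add the updates of all the fans. Since $b_e+c_e$ is the constant $\max b_e$, no edge maximum increases. ∎

Every cycle supplies a certificate of small norm. Write $c^C$ for the costs equal to $c$ on the edges of $C$ and to $0$ elsewhere.

**Lemma 3.2.** *Let $C$ pass through $v$, and let $0\le D\le d(C)$. For each state $a$ there is a $(v,a)$-certificate $z$ for $c^C$ with value $D$ and $\|z\|_1\le2k|C|D$.*

*Proof.* Let $C=(v,i_1,\dots,i_s)$. Let $h_t(x)$ be the smaller of $D$ and the least slack of an assignment to the path $v,i_1,\dots,i_t$ that begins with $a$ and ends with $x$. For $e=i_ti_{t+1}$ put $\phi_{e,i_t}=-h_t$ and $\phi_{e,i_{t+1}}=h_{t+1}$. Put $r_{i_s}=D$, and set all other coordinates to zero.

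Eq. 1 holds because $h_{t+1}(y)\le h_t(x)+c_e(x,y)$. At $i_1$, Eq. 2 reads $h_1(x)\le c_{vi_1}(a,x)$, which is true. At $i_s$ it reads $D\le h_s(x)+c_{vi_s}(a,x)$, which follows from $D\le d(C)$. Elsewhere its left side is zero. There are at most $2k|C|$ nonzero coordinates, all in $[-D,D]$. ∎

### 3.1 Search Algorithm

To combine fans we must track how much slack each one uses. A *load* $w$ assigns a number in $[0,1]$ to each cell, and $wc$ denotes the pointwise product. Given *prices* $q\ge0$ on the cells, write $q(C)$ for the total price of the cells on the edges of $C$.

**Lemma 3.3.** *Given $v$, $a$, a length $\ell$, prices $q$ and numbers $0<\eta\le D$, one can find in time $O(k^4m\ell\,(D/\eta)\log kn)$ a load $w$ and a $(v,a)$-certificate $z$ for $wc$ such that*
$$\mathrm{val}(z)-q\cdot w\ \ge\ \min(D,d(C))-q(C)-\eta$$
*for every cycle $C$ through $v$ with $|C|\le\ell$.*

The proof is in Appendix A.

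For each $\ell=4,8,\dots,2^{\lceil\log_2n\rceil}$, draw a sample $S_\ell$ of $\lceil(2n/\ell)\ln2n\rceil$ independent uniform variables. These samples are drawn only once. For the $\ell$ with $\ell/2<|C^*|\le\ell$, the sample misses $C^*$ with probability at most $1/(2n)$. Assume from now on that it does not.

The procedure **Sweep**$(D,\eta,q)$ applies Lemma 3.3 to every $\ell$, every $v\in S_\ell$ and every state $a$. It returns the family $(z^a,w^a)_a$ from the pair $(\ell,v)$ with the largest *net value*, defined as $\min_a(\mathrm{val}(z^a)-q\cdot w^a)$. Since $\ell\,|S_\ell|=O(n\log n)$, it takes time $O(k^5nm\,(D/\eta)\log^3kn)$. For all choices of its parameters,
$$\text{net value}\ \ge\ \min(D,d^*)-q(C^*)-\eta .\tag{3}$$

The algorithm in Figure 1 calls Sweep repeatedly, raising the prices of the cells already used. Here $N\le k^2m$ is the number of cells.

> **Algorithm PackOrHit**$(D)$
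> 1. $W\leftarrow0$ and $T\leftarrow\lceil8\log_2N\rceil$
> 2. **repeat** $T$ times:
> 3. &emsp; $p_\sigma\leftarrow2^{W_\sigma}/\sum_{\sigma'}2^{W_{\sigma'}}$ for each cell $\sigma$
> 4. &emsp; $(z^a,w^a)_a\leftarrow\text{Sweep}(D,\ D/4,\ 8kD\,p)$
> 5. &emsp; **if** the net value is below $D/2$, **return** *fail* and $p$
> 6. &emsp; for each $a$, multiply $z^a$ and $w^a$ by $D/(2\,\mathrm{val}(z^a))$
> 7. &emsp; store the fan $(z^a)_a$ and set $W\leftarrow W+\max_aw^a$
> 8. **return** *pass* and the stored fans, each multiplied by $4/T$

Figure 1: The algorithm either packs fans of total value $2D$, or returns a distribution on the cells.

**Lemma 3.4.** *If PackOrHit$(D)$ passes, its fans give gain $2D$. If it fails and $D\le d^*$, then $p(C^*)>1/(32k)$.*

*Proof.* In a round that does not fail, $\mathrm{val}(z^a)\ge D/2$ and $8kD\,p\cdot w^a\le\mathrm{val}(z^a)$ for all $a$. After line 6, each value is $D/2$ and $p\cdot w^a\le1/(16k)$. So we store a fan of value $D/2$ for $wc$, where $w=\max_aw^a$ is a load with $p\cdot w\le1/16$.

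Since $2^u\le1+u$ on $[0,1]$, the sum $\sum_\sigma2^{W_\sigma}$ grows by a factor of at most $17/16$ in each round. After $T$ rounds,
$$W_\sigma\le\log_2N+T\log_2\tfrac{17}{16}\le T/4 .$$
The loads multiplied by $4/T$ therefore sum to at most $1$. Lemma 3.1 gives gain $T\cdot\frac4T\cdot\frac D2=2D$.

If a round fails and $D\le d^*$, Eq. 3 gives $D-8kD\,p(C^*)-D/4<D/2$, which is the second claim. ∎

It remains to choose $D$. Let $\mathcal D$ be the sorted list of the distinct numbers $2^jc_\sigma$ with $c_\sigma>0$ and $0\le j\le\log_22n$. The largest slack in an optimal assignment for $C^*$ lies in $[d^*/n,d^*]$. Hence $\mathcal D$ contains a number $D_0\in(d^*/2,d^*]$, and also $2D_0$.

For any pass/fail test on $\mathcal D$, regard $0$ as passing and $\infty$ as failing. Bisection then finds consecutive entries $D_1<D_2$ such that $D_1$ passes and $D_2$ fails. This takes $O(\log kn)$ tests, and the test need not be monotone.

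## 4 Theoretical Results

None of the algorithms below assumes that the dual is optimal. Each always reports a correct gain; randomness affects only the comparison with $d^*$. Proofs not given here are in the appendices.

**Theorem 4.1.** *For any $k$ and any beliefs, there is a randomized algorithm that returns $O(\log kn)$ fans whose gain is at least $d^*$ with probability at least $1-1/n$. It solves $O(k^2\log n)$ pairwise LPs on subgraphs of $G$, and otherwise takes time $O(k^5nm\log^5kn)$.*

*Proof.* Bisect with PackOrHit as the test, which takes $O(\log^2kn)$ sweeps. If $D_2<\infty$, draw $\lceil32k\ln2n\rceil$ cells from the distribution returned at $D_2$. For each, compute an optimal fan at one endpoint of its edge. Return the best of these fans, or the packing found at $D_1$ if that is better.

If $D_1\ge D_0$, the packing has gain $2D_1>d^*$. Otherwise $D_2\le D_0\le d^*$. By Lemma 3.4, some sampled cell then lies on $C^*$, except with probability $1/(2n)$. By Lemma 3.2, its fan has value at least $d^*$. ∎

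For binary variables the factor $n$ disappears.

**Theorem 4.2.** *For $k=2$ and any beliefs, $O(\log n)$ fans of gain at least $d^*$ can be found, with probability at least $1-1/n$, using $O(\log n)$ maximum flows on networks with $O(m)$ arcs and $O(m\log^2n)$ further time.*

For polynomially bounded integer beliefs, maximum flow takes time $m^{1+o(1)}$ [5, 7], and hence so does the whole algorithm. The proof uses a quantitative form of [19, Theorem 4.1], stated as Lemma B.1.

For general $k$, the linear programs can be avoided at an arbitrarily small loss.

**Theorem 4.3.** *For any $k$, any beliefs and $0<\varepsilon<1$, one fan of gain at least $(1-\varepsilon)d^*$ can be found, with probability at least $1-1/n$, in time $O(\varepsilon^{-1}k^5nm\log^4kn)$.*

*Proof.* Let $D$ pass if Sweep$(D,\varepsilon D/4,0)$ has net value at least $D/4$. Bisect, and return the fan found at $D_1$. By Eq. 3, every $D\le2d^*$ passes, so $D_1\ge2D_0>d^*$. If $D_1\ge4d^*$, the fan has value at least $d^*$. Otherwise Eq. 3 gives value at least $d^*-\varepsilon D_1/4\ge(1-\varepsilon)d^*$. ∎

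Triangulating one long cycle already takes up to $n-2$ triplets. With more time we can stay within a factor $O(k^2)$ of this number, even on dense graphs.

**Theorem 4.4.** *For any $k$ and any rational beliefs, one fan with at most $(k^2+1)n$ triplets and gain at least $d^*$ can be found in deterministic polynomial time.*

We also record a simpler improvement to the surrogate search itself. The algorithm of [19] sorts the edges, and guarantees only a fraction of the surrogate when its cycle revisits a variable. Both losses can be avoided.

**Proposition 4.5.** *Given a projection graph with its weights, a cycle attaining $R=\max\beta$ can be found in deterministic linear time. If $R>0$, this cycle defines one valid inequality whose dual variable lowers the bound by $R$.*

### 4.1 Hardness Results

One would like the output to be a single cycle. This is NP-hard even if an arbitrary factor is lost, which strengthens [19, Theorems 4.2 and 4.3].

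**Theorem 4.6.** *For beliefs in $\{0,-1\}$, it is NP-hard to distinguish $d^*\ge1$ from $d^*=0$. This holds for $k=2$. For every $k\ge3$ it holds even at an optimum of the pairwise dual.*

One would also like the running time of Theorem 4.2 for all $k$. Call a digraph *$\ell$-layered* if its vertices are partitioned into $V_1,\dots,V_\ell$ and every arc goes from one layer to the next, cyclically.

**Theorem 4.7.** *Fix $\ell\ge3$ and let $k=\binom{\ell+2}{\lfloor\ell/2\rfloor+1}$. From an $\ell$-layered digraph $H$ one can build, in linear time, a pairwise model on its underlying graph with at most $k$ states and dual optimal beliefs, such that:*

1. *if $H$ has a directed $\ell$-cycle, then $d^*\ge1$;*
2. *otherwise no tightening by triplets has positive gain.*

Thus an almost linear time algorithm that obtains *any* positive gain whenever $d^*>0$ would, already for $k=10$, detect triangles in almost linear time. Likewise, time $O(m^{2-\gamma})$ for all fixed $k$, with one $\gamma>0$, would give the same bound for directed cycles of every fixed length, by random layering [1].

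We know of no such algorithms; see [16] for background. Related fine-grained hypotheses have recently been refuted [9], so we claim only the reduction, which is unconditional.

## 5 Related Work

The score $d(C)$ is from [21], where it is evaluated on an explicit list of short cycles. Komodakis and Paragios [14] repair cycles from such a list, and Johnson [12] searches for inconsistent cycles in binary models. Our starting point is [19].

The closest later work is that of Lev-Ran, Arkhipov and Kolmogorov [15]. They threshold the slacks, clamp a variable, run arc consistency, and add triplets containing the clamped variable. Our fans have the same shape as their triplet sets. They prove that the bound strictly improves whenever the projection graph has a frustrated cycle. Their quantitative guarantee is the threshold divided by a branching factor of the propagation, which is at most $1$ on the cycle of Example 1, where $d^*=n$. One round of their singleton tests, at unbounded depth, takes $O(k^3nm)$ time with an optimal arc consistency routine. Theorem 4.3 has the same dependence on $n$ and $m$ up to logarithms, and guarantees $(1-\varepsilon)d^*$. Singleton arc consistency is also used to improve bounds in [8], and clamping followed by roof duality is known as probing [17].

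Several of our techniques are borrowed. Sampling fewer roots for longer paths goes back to Ullman and Yannakakis [23]. The potential argument in Lemma 3.4 is the usual multiplicative weights analysis [2]. Proposition 4.5 applies Camerini's halving method [6]. The proof of Theorem 4.6 follows the pattern of hardness proofs for paths with forbidden transitions [22] and for disjoint directed and undirected paths [3].

## 6 Discussion

The decrease promised by the best cycle can be obtained efficiently at every dual point and for every number of states, although no useful single cycle can in general be found. For non-binary models our running time is not nearly linear. Theorem 4.7 gives a reason for this when $k\ge10$, and the range $3\le k\le9$ remains open. We also do not know whether the fast algorithms can be derandomized. The results are worst-case guarantees, and we have not tested the algorithms experimentally.

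# Supplementary Material

## A Proof of Lemma 3.3

Write $A_\sigma z$ for the left side of the constraint in Eq. 1 or Eq. 2 that belongs to the cell $\sigma$. For $vi\notin E$, treat $(vi,a,x)$ as a cell of slack and price zero. Cells that occur in no constraint get load zero. Define
$$\psi_\sigma(u)=\min_{0\le w\le1}\big[q_\sigma w+(u-wc_\sigma)_+\big],\qquad \Psi(z)=\mathrm{val}(z)-\sum_\sigma\psi_\sigma(A_\sigma z).$$

If $q_\sigma\ge c_\sigma$, the minimum is attained at $w=0$, and we put $\kappa_\sigma=1$. Otherwise it is attained at the point of $[0,1]$ nearest to $u/c_\sigma$, and we put $\kappa_\sigma=q_\sigma/c_\sigma$. In both cases
$$\psi_\sigma(u)=\kappa_\sigma u_++(1-\kappa_\sigma)(u-c_\sigma)_+ .$$
So $\Psi$ has the form required by (BS), with rows $\kappa_\sigma A_\sigma$ and $(1-\kappa_\sigma)A_\sigma$.

Each coordinate of $z$ occurs in at most $k+1$ of the forms $A_\sigma$, with coefficient $\pm1$. Hence we may take $\rho=k+1$, and there are $O(k^2m)$ nonzero entries. Applying (BS) with $\Lambda=2k\ell D$ gives a vector $z$ within the stated time.

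Let $C$ pass through $v$, with $|C|\le\ell$. Lemma 3.2 gives a certificate $z^*$ for $c^C$ with value $\min(D,d(C))$ and norm at most $\Lambda$. Taking $w=1$ on the cells of $C$ and $w=0$ elsewhere shows that $\Psi(z^*)\ge\min(D,d(C))-q(C)$. Therefore
$$\Psi(z)\ge\min(D,d(C))-q(C)-\eta .$$

It remains to make $z$ feasible. Let $w_\sigma$ attain the minimum in $\psi_\sigma(A_\sigma z)$, and put $t_\sigma=(A_\sigma z-w_\sigma c_\sigma)_+$.

For each edge $e$ of $G-v$, choose an endpoint $i$. Subtract the largest $t_\sigma$ on $e$ from $r_i$ and from every entry of $\phi_{e,i}$. This enforces Eq. 1 and leaves the left sides of Eq. 2 unchanged. Then subtract $\max_xt_{(vi,a,x)}$ from each $r_i$, which enforces Eq. 2.

The result is a certificate for $wc$ of value at least $\mathrm{val}(z)-\sum_\sigma t_\sigma=\Psi(z)+q\cdot w$. ∎

## B Proof of Theorem 4.2

Use (RD) to find a half-integral $\mu$ minimizing $\sum_e\langle c_e,\mu_e\rangle$ over the pairwise LP. Put
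$$g_e=\langle c_e,\mu_e\rangle,\qquad g(C)=\sum_{e\in C}g_e,\qquad g=\sum_{e\in E}g_e .$$
Clamping a variable cannot lower the minimum, so an optimal fan at any root has value at least $g$.

**Lemma B.1.** *Every cycle satisfies $\beta(C)\le d(C)\le\beta(C)+2g(C)$.*

At a dual optimum, complementary slackness gives $g=0$, and we recover [19, Theorem 4.1].

*Proof.* Only the upper bound is new. Represent each $\mu_i$ by two tokens of mass $\frac12$, labelled by states. Each $\mu_{ij}$ is then a matching between the tokens of $i$ and those of $j$. Following the matchings around $C$ gives either two assignments, or one closed walk that goes around twice. If some variable has two equal labels, we may interchange its tokens in one matching, and so arrange to have two assignments. When there are two assignments, the cheaper one costs at most $g(C)$.

In the remaining case, each $\mu_e$ on $C$ is uniform on $\{00,11\}$ or on $\{01,10\}$, and an odd number are of the second kind. Let $\gamma$ be the least slack of a pair outside the support of $\mu_e$, over all $e\in C$. Put this pair on its edge. By parity, it extends to an assignment of $C$ that lies in the support on every other edge. Hence $d(C)\le\gamma+2g(C)$.

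If $\gamma=0$ we are done. If $\gamma>0$, all pairs of slack zero lie in the supports. Then $s_e$ is negative exactly on the edges of the second kind, and $|s_e|$ is the least slack outside the support of $\mu_e$. Thus $\beta(C)=\gamma$. ∎

The *levels* are the distinct positive values of $|s_e|$. Let $G_\tau$ consist of the edges with $|s_e|\ge\tau$. Call a level $\tau$ *rich* if $G_\tau$ has an odd cycle but no edge lies on all its odd cycles. Every level below a rich level is rich.

**Testing a level.** The edge sets of $G_\tau$ that are odd and have even degree at every vertex form an affine space over $\mathbb F_2$. If it is empty, there is no odd cycle. Otherwise we can sample from it uniformly in linear time, as follows. Fix a spanning forest, include each other edge with probability $\frac12$, and complete uniquely within the forest to make all degrees even. If the result is not odd, add a fixed odd cycle modulo 2.

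Each sample decomposes into cycles, one of which is odd. So an edge lying on all odd cycles is in every sample. For any other edge, membership is an affine function that is not identically $1$, and thus holds with probability at most $\frac12$.

Draw $T=\lceil18\ln(2nm^2)\rceil$ samples. By Hoeffding's inequality, an edge of the second type is in more than $2T/3$ of them with probability at most $e^{-T/18}$. Except with probability $1/(2n)$, this happens for no edge at any tested level. There are then two outcomes.

- Some edge is in more than $2T/3$ samples. It lies on all odd cycles of $G_\tau$, and $\tau$ is not rich.
- No edge is, and $\tau$ is rich. Take an odd cycle $C_t$ from each sample. Since $d(C_t)\ge\tau$, Lemma 3.2 constructs a fan of value $\tau$ for $c^{C_t}$. Multiplying these fans by $3/(2T)$ and applying Lemma 3.1 gives gain $3\tau/2$.

**The algorithm.** Find the largest rich level $\tau$ by bisection, taking $\tau=0$ if there is none. Return the best of the following candidates.

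1. The packing of gain $3\tau/2$.
2. If the next level above $\tau$ has an odd cycle, an optimal fan at an endpoint of an edge lying on all its odd cycles.
3. If $g>0$, an optimal fan at an endpoint of each of $\lceil6\ln2n\rceil$ independent edges, drawn with probabilities $g_e/g$.

The tests take $O(m\log^2n)$ time in total. By (RD), each optimal fan takes two maximum flows.

**Correctness.** If $d^*\le3\tau/2$, the first candidate suffices. If $\beta(C^*)>\tau$, then $C^*$ is an odd cycle at the next level. The root of the second candidate lies on it, and Lemma 3.2 applies.

Otherwise $\beta(C^*)\le\tau<2d^*/3$, and Lemma B.1 gives $g(C^*)>d^*/6$. In particular $g>0$. If $g\ge d^*$, every fan in the third group suffices. If $g<d^*$, each sampled edge lies on $C^*$ with probability more than $1/6$. Some root then lies on $C^*$, except with probability $1/(2n)$, and Lemma 3.2 applies again. ∎

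## C Proofs of Theorem 4.4 and Proposition 4.5

*Proof of Theorem 4.4.* For each root $v$, introduce variables $w_e\in[0,1]$ for the edges of $G-v$, with $\sum_ew_e\le n$. Maximize the value of a fan at $v$ for the costs $w_ec_e$ on these edges and $c_e$ on the edges at $v$. This is one linear program in $w$ and the certificates. By Lemma 3.2, its optimum is at least $d^*$ when $v\in C^*$. Take an optimal solution $(w,\phi,r)$ at the best root.

Now consider replacing $\phi^a_e$ by $t_e\phi_e^a$ for all $a$, keeping $r$ fixed. Impose the constraints
$$t_e\ge0,\qquad t_ew_e\le1,\qquad\sum_et_ew_e\le n,$$
together with the at most $k^2(n-1)$ inequalities of Eq. 2. Every feasible $t$ gives a fan for $c$ of the same value.

This polyhedron contains the all-ones vector and lies in the nonnegative orthant. So it has a vertex, which can be found in polynomial time. At a vertex, all but at most $k^2(n-1)+1$ coordinates satisfy $t_e=0$ or $t_ew_e=1$. At most $n$ satisfy the latter. Hence at most $(k^2+1)n$ coordinates are nonzero. ∎

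*Proof of Proposition 4.5.* Delete the edges of weight zero. Propagating signs along a spanning forest tests for an odd cycle in linear time. If there is none, then $R=0$. Otherwise we recurse, allowing loops and parallel edges and discarding isolated nodes.

A single edge is an odd loop and determines $R$. With more edges, use linear-time selection to split them by $|s|$ into a heavy half and a light half. If the heavy half has an odd cycle, recurse on it. If not, switch signs at nodes so that all heavy edges are positive, contract them, and recurse on the light half.

The contraction preserves $R$. An odd cycle of the contracted graph lifts, through heavy edges, to an odd cycle with the same minimum weight. Conversely, the light edges of an original odd cycle contain an odd cycle of the contracted graph. The number of edges halves at each step, so the total time is linear. One more search, among the edges with $|s|\ge R$, recovers a cycle.

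For $e\in E$, let $B_e$ be the set of pairs of states that contradict the sign of at least one edge of this cycle lying over $e$. Every assignment contradicts some sign, so $\sum_e\mu_e(B_e)\ge1$ is valid. Setting its dual variable to $R$ subtracts $R$ from the objective and adds $R$ to $b_e$ on $B_e$. Every pair in $B_e$ has slack at least $R$, so no edge maximum changes. ∎

## D Proof of Theorem 4.6

Take a 3-CNF formula with variables $y_1,\dots,y_s$ and $t$ clauses. Create vertices $P_0,\dots,P_s$ and $Q_0,\dots,Q_t$, and one vertex for each occurrence of a literal. There are three kinds of edges.

- *Clause edges* join each occurrence in clause $j$ to $Q_{j-1}$ and to $Q_j$.
- For each of the two literals of $y_i$, a path of *variable edges* runs from $P_{i-1}$ to $P_i$, through one new private vertex and all occurrences of that literal.
- The *end edges* are $P_0Q_0$ and $P_sQ_t$.

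Call a cycle *complete* if it consists of the two end edges, a $P_0$–$P_s$ path of variable edges, and a $Q_0$–$Q_t$ path of clause edges. The first path selects a false literal for each variable. The second, being disjoint from it, selects a true literal in each clause. So a complete cycle exists exactly when the formula is satisfiable.

We give each edge a constraint, with potential $0$ where it holds and $-1$ where it fails. Node potentials and messages are zero. It suffices to show that a cycle is unsatisfiable exactly when it is complete.

**The case $k=2$.** Variable edges impose nothing. For an occurrence $o$ in clause $j$, the two clause edges impose $x_{Q_{j-1}}\le x_o$ and $x_o\le x_{Q_j}$. The end edges impose $x_{Q_0}=1$ and $x_{Q_t}=0$, respectively. A complete cycle is clearly unsatisfiable.

Conversely, an unsatisfiable cycle contains both end edges, since otherwise a constant assignment satisfies it. Assign $1$ to exactly the vertices reachable from $Q_0$ by following its clause edges forwards. This must violate a constraint, so $Q_t$ is reachable. The path to $Q_t$ contains every $Q_j$, and every clause edge touches some $Q_j$. Hence the rest of the cycle, from $P_0$ to $P_s$, uses only variable edges, and the cycle is complete.

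**The case $k\ge3$.** The states are $0,\dots,k-1$. Each edge reads one bit at each endpoint. Variable edges read $\mathbf 1[x=1]$ and clause edges read $\mathbf 1[x=2]$. End edges read $\mathbf 1[x=1]$ at their $P$-end and $\mathbf 1[x=2]$ at their $Q$-end. The edge $P_sQ_t$ requires its two bits to differ, and every other edge requires them to agree.

On the states $\{1,2\}$, every constraint is a bijection. The uniform distributions on these bijections form a primal solution of value $0=L(0)$, so the beliefs are dual optimal. A complete cycle is unsatisfiable by parity.

Suppose that the two edges of a cycle at some vertex $i$ read different bits. Restrict all other variables to $\{1,2\}$. The constraints then only prescribe whether the two bits at $i$ agree. They agree for $x_i=0$ and differ for $x_i=1$, so the cycle is satisfiable.

An unsatisfiable cycle therefore never passes directly between a variable edge and a clause edge. It also contains $P_sQ_t$, since otherwise the zero assignment satisfies it. Hence it is complete. ∎

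## E Proof of Theorem 4.7

Write $t(u)$ for the layer of $u$. The states $X_u$ of $u$ are the subsets of $\{1,\dots,\ell+2\}$ of size $t(u)$. An arc $u\to w$ with $t(u)<\ell$ requires $X_u\subset X_w$. A *closing* arc $w\to u$, from $V_\ell$ to $V_1$, requires $X_u\not\subset X_w$. Edge potentials are $0$ where the requirement holds and $-1$ elsewhere. Node potentials and messages are zero.

By symmetry, the uniform distribution on the allowed pairs of an edge has uniform marginals. This gives a primal solution of value $0=L(0)$, so the beliefs are dual optimal. The requirements on a directed $\ell$-cycle are contradictory, which proves the first claim.

Now suppose there is no directed $\ell$-cycle. We construct consistent distributions on all pairs and triplets of variables, with objective value $0$. The second claim then follows by weak duality.

Write $u\prec w$ if there is a nonempty directed path from $u$ to $w$ without closing arcs. For distinct $u,w$ with $t(u)\le t(w)$, put $\epsilon_{uw}=0$ if $u\prec w$, and $\epsilon_{uw}=1$ otherwise. Let $\mu_{uw}$ be uniform on the pairs with
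$$|X_u\setminus X_w|=\epsilon_{uw}.\tag{4}$$
This condition is symmetric when $t(u)=t(w)$. The pairs satisfying it form one orbit under permutations of the ground set, so the marginals are uniform. All requirements hold with probability one, because a closing arc $w\to u$ has $u\not\prec w$.

For three variables with $t(u)\le t(v)\le t(w)$, it suffices to find one triple of sets satisfying Eq. 4 for all three pairs. Applying a uniformly random permutation then gives a distribution with the right pair marginals.

Choose $X_v,X_w$ satisfying Eq. 4. Their intersection has at least $t(v)-1\ge t(u)-1$ elements. Let $X_u$ consist of $t(u)-1$ of these and one further element, chosen as follows.

| $(\epsilon_{uv},\epsilon_{uw})$ | Further element from | Why one exists |
|---|---|---|
| $(0,0)$ | $X_v\cap X_w$ | $u\prec v$, so $t(v)-1\ge t(u)$ |
| $(0,1)$ | $X_v\setminus X_w$ | $u\prec v$ and $u\not\prec w$, so $\epsilon_{vw}=1$ |
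| $(1,0)$ | $X_w\setminus X_v$ | its size is $t(w)-t(v)+\epsilon_{vw}\ge1$ |
| $(1,1)$ | outside $X_v\cup X_w$ | the union has at most $\ell+1$ elements |

In each case Eq. 4 holds for all three pairs. ∎
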